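\documentclass[onecolumn]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Lyapunov Exponents of Operators Free over a Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lyapunov exponents of free identically distributed operators are given by Voiculescu's $S$-transform. This paper determines the whole Lyapunov spectrum when the operators are only free over a subalgebra. The subalgebra is arbitrary, and the operators need only have a logarithmic moment. The answer is a minimax formula that involves a single factor of the product. For a matrix subalgebra, under invertibility and primitivity conditions, we show that the volume of every initial subspace free over the subalgebra grows at the predicted rate, up to a bounded factor. We deduce that the formula gives the limiting Lyapunov spectrum of large random block matrices, with no assumption of rotational invariance. This covers the block Anderson model with Wigner blocks at every energy. At zero energy, the limiting density of its exponents is a hyperbolic cosine.
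\end{abstract}

\section{Introduction}

The stability of a linear recursion $\varphi_n=X_n\varphi_{n-1}$ is decided by the singular values of the product $\Pi_n=X_n\cdots X_1$. Their rates of exponential growth are the \emph{Lyapunov exponents}. For independent identically distributed matrices these rates exist by the theorem of Furstenberg and Kesten \cite{FK60}, but they can seldom be computed.

One exception is the case of large isotropic matrices, studied by Newman \cite{N86} and by Isopi and Newman \cite{IN92}; see \cite{HJ25} for recent results. Kargin \cite{K08} introduced its operator counterpart. For free identically distributed $X_i$, he showed that a volume element of dimension $t$ grows at a rate $F(t)$ whose derivative is
\begin{equation}\label{kargin}
f(t)=-\tfrac12\log S_{X^*X}(-t).
\end{equation}
This formula is closely related to the Brown measure of $R$-diagonal operators \cite{HL00}. Tucci \cite{T10} proved the corresponding limit theorem for the distribution of $|\Pi_n|^{1/n}$, and Haagerup and M\"oller \cite{HM13} extended it to unbounded operators. Without freeness, the existence of the exponents is known from Haagerup and Schultz \cite{HS09} and from Bowen, Hayes and Lin \cite{BHL21}.

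The hypothesis of (\ref{kargin}) fails when the factors share a deterministic structure. For example, the recursion $\varphi_{n+1}=V_n\varphi_n-\varphi_{n-1}$ has the transfer matrices
\begin{equation}\label{transfer}
X_n=\begin{pmatrix}V_n&-1\\1&0\end{pmatrix}.
\end{equation}
If the $V_n$ are free, these matrices are not free, but they are free over the subalgebra $M_2(\mathbb C)$. Likewise, free perturbations $b+V_n$ of a fixed operator $b$ are free over the algebra generated by $b$.

Our aim is to compute the exponents for operators that are free over an arbitrary subalgebra $\cB$. Theorem \ref{main} states that
\begin{equation}\label{minimax}
F(t)=\frac12\inf_{s>0}\ \inf_{h}\ \sup_{a+c=h}
\bigl[\tau\log(a+sXcX^*)-\tau\log h-t\log s\bigr],
\end{equation}
where $\tau$ is the trace and $a,c,h$ are positive invertible elements of $\cB$. If $\cB$ is a matrix algebra, this is a finite-dimensional optimization problem. If $\cB=\mathbb C$, its critical point equation is (\ref{kargin}).

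The scalar proof does not extend to this setting. It uses the fact that the distribution of a projection is determined by its dimension, so that every factor multiplies the volume by the same number. Over $\cB$, the distribution of the moving subspace has infinitely many parameters and changes at each step. We avoid following it. We write a determinant associated with $\Pi_n$ as a minimax over paths in $\cB$, and we use convexity to show that constant paths are asymptotically optimal.

Next, we return to random matrices. Asymptotic freeness lets the size of the matrices grow while $n$ is fixed, whereas Lyapunov exponents require the opposite order of limits. For block matrices with a primitive limit, we prove that the two orders give the same spectrum (Theorems \ref{uniform} and \ref{matrices}). When the $V_n$ in (\ref{transfer}) are Wigner matrices, Drogin \cite{D26} recently found the limit of the largest exponent and, for Gaussian blocks, a sharp lower bound on the gaps. We obtain the limiting distribution of all the exponents, though without a rate of convergence. For centered blocks with spectral variance $\sigma^2$, its density is $2\sigma^{-2}\cosh 2x$ on the interval $|\sinh 2x|\le\sigma^2/2$.

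Several of our tools come from earlier work. Variational formulas for the determinant of a scalar free sum were given in \cite{AJ23,CBG25}. Mai and Speicher \cite{MS24} and Kargin \cite{K26} gave such formulas for matrix-valued semicircular elements, and \cite{K26} uses geodesic convexity, as we do, to show that a critical point is optimal. The passage from subharmonicity to convexity is classical; see \cite{CKMYZ26} for a recent use in free probability. Our path functional is modelled on the Bethe free energy of statistical mechanics. To our knowledge, no general formula for the Lyapunov spectrum under amalgamated freeness has been given before.

Section \ref{sec_det} collects facts about determinants. Section \ref{sec_main} defines the exponents and proves (\ref{minimax}). Section \ref{sec_S} derives the analogue of (\ref{kargin}) and finds the largest exponent. Sections \ref{sec_uniform} and \ref{sec_matrices} treat arbitrary initial subspaces and random matrices. Section \ref{sec_example} works out the example (\ref{transfer}), and Section \ref{sec_conclusion} compares the results with those of Newman and Drogin.

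\section{Determinants and singular numbers}\label{sec_det}

Let $\cA$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We call an operator \emph{invertible} if it and its inverse are bounded. The positive invertible elements form the set $\cA_{++}$, and $[Y]$ denotes the range projection of $Y$.

Let $\cA_{\log}$ consist of the affiliated operators for which $\|Y\|_{\log}=\tau\log(1+|Y|)$ is finite. This is a $*$-algebra, $\|\cdot\|_{\log}$ is subadditive, and the algebraic operations are continuous in the resulting metric \cite{DSZ16}. The Fuglede--Kadison determinant is multiplicative on it: $\tau\log|YZ|=\tau\log|Y|+\tau\log|Z|$ \cite{HS07}. If we clip the spectrum of $|Y|$ to $[1/k,k]$ in a polar decomposition with a unitary factor, we obtain invertible operators that converge to $Y$ in $\cA_{\log}$. We call them \emph{truncations}.

Let $\mu_r(Y)$, $0<r<1$, be the decreasing rearrangement of $|Y|$, and put
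\[
\Lambda_t(Y)=\int_0^t\log\mu_r(Y)\,dr .
\]
We use two facts from \cite{FK86}. First, $\tau\phi(S)\le\tau\phi(T)$ if $0\le S\le T$ and $\phi$ is continuous and increasing. Second, $\Lambda_t(YZ)\le\Lambda_t(Y)+\Lambda_t(Z)$. Since $\mu_r$ is decreasing,
\begin{equation}\label{legendre}
\tau\log^+|Y|=\max_{0\le t\le1}\Lambda_t(Y),\qquad
\Lambda_t(Y)=\inf_{x\in\mathbb R}\bigl[tx+\tau\log^+|e^{-x}Y|\bigr].
\end{equation}
In particular, $\tau\log^+|\cdot|$ is also subadditive under products.

For $S,T\ge0$ and $Y,Z$ in $\cA_{\log}$, $A\in\cA_{++}$ and $\varepsilon>0$, we have
\begin{align}
\tau\log(\varepsilon+S+T)&\le\tau\log(\varepsilon+S)+\tau\log(1+T/\varepsilon),\label{sum}\\
\tau\log(A+YZZ^*Y^*)&\le\tau\log(A+YY^*)+\tau\log(1+ZZ^*).\label{prod}
\end{align}
The first inequality is the subadditivity of $\|\cdot\|_{\log}$. In the second we may take $A=1$. With $R=(1+ZZ^*)^{1/2}$, its left side is then at most $\tau\log(1+RY^*YR)\le\tau\log(R(1+Y^*Y)R)$.

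If $Y,Y^{-1}\in\cA_{\log}$ and $P$ is a projection of trace $t$, we put $\det(YP)=\exp\Lambda_t(YP)$. This is the extended determinant used in \cite{K08}. The projection $[YP]$ is unitarily equivalent to $P$, so multiplicativity in $P\cA P$ gives, for two such operators $Y$ and $Z$,
\begin{equation}\label{cocycle}
\det(ZYP)=\det(Z[YP])\det(YP).
\end{equation}
We have $\log\det(YP)\le\Lambda_t(Y)$. Taking $Z=Y^{-1}$, we also get $|\log\det(YP)|\le\tau\bigl|\log|Y|\bigr|$.

The basic function of this paper is
\[
\ell_X(a,c)=\tau\log(a+XcX^*),\qquad X\in\cA_{\log},\quad a,c\in\cA_{++}.
\]
The operators $w=\max(|X^*|,1)^{-1}$ and $y=wX$ are bounded, $w^2+yy^*\ge1$, and
\begin{equation}\label{wy}
\ell_X(a,c)=\tau\log(waw+ycy^*)-2\tau\log w .
\end{equation}
Hence $\ell_X$ is smooth, increasing and jointly concave. Also, $\ell_X(ra,rc)=\ell_X(a,c)+\log r$ for $r>0$.

\begin{proposition}\label{subharmonic}
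Let $R(z)=(R_1(z),R_2(z))$ be a row of entire $\cA$-valued functions such that $D=RR^*$ is invertible for all $z$. Then $\tau\log D$ is subharmonic.
\end{proposition}

\textbf{Proof:} Differentiation gives
\[
\partial_{\bar z}\partial_z\,\tau\log D=\tau\bigl[D^{-1}R'(1-R^*D^{-1}R)R'^*\bigr].
\]
This is non-negative because $R^*D^{-1}R$ is a projection. QED.

\section{Lyapunov exponents for operators free over a subalgebra}\label{sec_main}

Let $\cB\subset\cA$ be a unital von Neumann subalgebra, and let $E$ be the trace-preserving conditional expectation onto $\cB$.

\begin{definition}
Von Neumann subalgebras $\cA_i\supset\cB$ are \emph{free over $\cB$} if $E(y_1\cdots y_k)=0$ whenever $y_j\in\cA_{i(j)}$, $E(y_j)=0$, and neighboring indices $i(j)$ are different. Operators are free over $\cB$ if the algebras that they generate with $\cB$ are.
\end{definition}

From now on, $\cA_1,\cA_2,\dots$ are free over $\cB$ and $X_i\in(\cA_i)_{\log}$. The $X_i$ are \emph{identically distributed}: there are trace-preserving isomorphisms $\cA_1\to\cA_i$ that fix $\cB$ pointwise and take $X=X_1$ to $X_i$. We write $\Pi_n=X_n\cdots X_1$ and $\ell=\ell_X$.

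\begin{definition}
For $t\in[0,1]$ and $x\in\mathbb R$, let
\[
F(t)=\lim_{n\to\infty}\frac1n\Lambda_t(\Pi_n),\qquad
L(x)=\lim_{n\to\infty}\frac1n\tau\log^+|e^{-nx}\Pi_n| .
\]
As in \cite{K08}, $F$ is the \emph{integrated} and $f=F'$ the \emph{marginal Lyapunov exponent}.
\end{definition}

By subadditivity, both limits exist and equal the infima over $n$. The value $F(t)=-\infty$ is allowed. Interchanging two infima in (\ref{legendre}) gives
\begin{equation}\label{FL}
F(t)=\inf_x\,[tx+L(x)].
\end{equation}
Thus (\ref{minimax}) is a consequence of the following theorem.

\begin{theorem}\label{main}
Let $X_i\in\cA_{\log}$ be identically distributed and free over $\cB$. Then for every real $x$,
\[
L(x)=\frac12\inf_{h\in\cB_{++}}\ \sup_{\substack{a,c\in\cB_{++}\\a+c=h}}
\bigl[\tau\log(a+e^{-2x}XcX^*)-\tau\log h\bigr].
\]
\end{theorem}

Two remarks relate this statement to earlier ones. First, since $\Lambda_t$ is concave in $t$, we have $n^{-1}\log\mu_t(\Pi_n)\to f(t)$ wherever $F$ is finite and differentiable. So the theorem describes the limiting distribution of $|\Pi_n|^{1/n}$, as \cite{T10,HM13} do for $\cB=\mathbb C$.

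Second, \cite{K08} defines $F$ through $\det(\Pi_nP)$, where $P$ has trace $t$ and is free from $\Pi_n$ in the ordinary sense. For a bounded injective $Y$ free from $P$, Theorem 1 of \cite{K08} and integration of (\ref{kargin}) give
\[
2\log\det(YP)=\inf_{s>0}\,[\tau\log(1+sYY^*)-t\log s]+t\log t+(1-t)\log(1-t).
\]
By (\ref{legendre}), this is within $\log2$ of $2\Lambda_t(Y)$. Hence the two definitions agree for such operators.

\medskip
\textbf{Proof of Theorem \ref{main}:} We need three lemmas. The first is the subordination theorem of Biane \cite{B98} and Voiculescu \cite{V00} at a real point, together with a determinant identity. We prove it by a factorization that goes back to Haagerup \cite{H97}; see also \cite{L01}.

\begin{lemma}\label{subordination}
Let $\cA'$ and $\cA''$ be free over $\cB$, with conditional expectations $E'$ and $E''$. For $A\in\cA'_{++}$ and $C\in\cA''_{++}$ there are $a,c\in\cB_{++}$ such that $R=(A+C)^{-1}$ satisfies
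\[
E'R=(A+c)^{-1},\qquad E''R=(a+C)^{-1},\qquad ER=(a+c)^{-1}.
\]
Moreover,
\begin{equation}\label{bethe}
\tau\log(A+C)=\tau\log(A+c)+\tau\log(a+C)-\tau\log(a+c).
\end{equation}
\end{lemma}

\textbf{Proof:} For $s\ge0$ let $R_s=(A+C+s)^{-1}$, and define $c(s)$ and $a(s)$ by
\[
E'R_s=(A+c(s)+s)^{-1},\qquad E''R_s=(a(s)+C+s)^{-1}.
\]
These functions are real analytic. If $A,C\ge\varepsilon$, then $E'R_s\le(A+\varepsilon+s)^{-1}$, so $c(s)\ge\varepsilon$, and likewise $a(s)\ge\varepsilon$. By analytic continuation, it suffices to show for large $s$ that $a(s),c(s)\in\cB$ and that the remaining identities hold with $s$ added to each sum.

Consider the following equations for self-adjoint $\alpha,\gamma\in\cB$:
\[
\alpha=\bigl[E\bigl((A+\gamma+s)^{-1}\bigr)\bigr]^{-1}-\gamma-s,\qquad
\gamma=\bigl[E\bigl((\alpha+C+s)^{-1}\bigr)\bigr]^{-1}-\alpha-s .
\]
The right sides are analytic in $(\alpha,\gamma,1/s)$ and reduce to $EA$ and $EC$ at $1/s=0$. By the implicit function theorem, there is a solution for large $s$, and it stays bounded as $s\to\infty$. Put $M_1=A+\gamma+s$, $M_2=\alpha+C+s$ and $h=\alpha+\gamma+s$. Then $\xi=1-hM_1^{-1}\in\cA'$ and $\zeta=1-hM_2^{-1}\in\cA''$ have norm $O(1/s)$, and $E\xi=E\zeta=0$. We have
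\[
A+C+s=M_1+M_2-h=(1-\xi)^{-1}(1-\xi\zeta)(1-\zeta)^{-1}h .
\]
Hence $R_s=h^{-1}(1-\zeta)\sum_{k\ge0}(\xi\zeta)^k(1-\xi)$. By freeness, $E'$ annihilates every alternating word that contains $\zeta$, so $E'R_s=M_1^{-1}$. Similarly $E''R_s=M_2^{-1}$ and $ER_s=h^{-1}$. Thus $a(s)=\alpha$ and $c(s)=\gamma$. Finally, $\tau\log|1-\xi\zeta|=-\operatorname{Re}\sum_{k\ge1}\tau((\xi\zeta)^k)/k=0$, and taking determinants in the factorization gives (\ref{bethe}). QED.

\medskip
Call a function $G$ of $a_0,c_0,\dots,a_n,c_n\in\cB_{++}$ \emph{admissible} if it equals $-\sum_i\tau\log(a_i+c_i)$ plus a finite sum of terms of the forms
\[
\ell(a_i,c_j),\qquad\tau\log(a_i+C),\qquad\tau\log(A+c_j),
\]
with $A,C\in\cA_{++}$. For $\mathbf h=(h_0,\dots,h_n)$, let $\widehat G(\mathbf h)$ be the supremum of $G$ subject to $a_i+c_i=h_i$ for all $i$.

A \emph{geodesic} is a curve $h_i(\theta)=g_ie^{2\theta H_i}g_i^*$, where $g_i\in\cB$ is invertible and $H_i\in\cB$ is self-adjoint. Any two points $\mathbf h$ and $\mathbf h'$ are joined by one: take $g_i=h_i^{1/2}$ and $e^{2H_i}=g_i^{-1}h_i'g_i^{-1}$. Its midpoint consists of the operator geometric means $h_i\#h_i'$, which are symmetric in the two arguments.

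\begin{lemma}\label{convex}
Let $G$ be admissible.

(a) $\widehat G(\mathbf h(\theta))$ is convex in $\theta$ along every geodesic. This remains true if $X$ is replaced by $e^{\kappa\theta}X$, where $\kappa$ is real.

(b) The value of $G$ at any critical point equals $\min\widehat G$.
\end{lemma}

\textbf{Proof:} Fix $p_i$ with $p_i,1-p_i\in\cB_{++}$. Let $u_p(z)$ be the value of $G$ at
\[
a_i=g_ie^{zH_i}(1-p_i)e^{\bar zH_i}g_i^*,\qquad c_i=g_ie^{zH_i}p_ie^{\bar zH_i}g_i^*,
\]
with $X$ replaced by $e^{\kappa z}X$. Here $a_i+c_i=h_i(\operatorname{Re}z)$, and $\tau\log h_i(\theta)$ is affine in $\theta$. By (\ref{wy}) and Proposition \ref{subharmonic}, $u_p$ is subharmonic. It is bounded on vertical strips, so $\sup_{\operatorname{Re}z=\theta}u_p(z)$ is convex in $\theta$ by the three lines theorem. The supremum of these functions over $p$ is $\widehat G(\mathbf h(\theta))$. This proves (a).

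For fixed $\mathbf h$ the function $G$ is concave, so a critical point attains the supremum $\widehat G(\mathbf h)$. Take any geodesic that starts at this $\mathbf h$, and choose $p$ so that $z=0$ gives the critical point. Then $u_p(\theta)\le\widehat G(\mathbf h(\theta))$, with equality at $\theta=0$. By (a),
\begin{equation}\label{tangent}
\widehat G(\mathbf h(1))\ge\widehat G(\mathbf h(0))+\frac{du_p}{d\theta}(0).
\end{equation}
For $\kappa=0$ the derivative vanishes, which proves (b). QED.

\medskip
Now let $A,C\in\cA_{++}$ be such that $C,\cA_1,\dots,\cA_n,A$ are free over $\cB$. Define
\begin{equation}\label{chain}
G=\tau\log(a_0+C)+\sum_{i=1}^n\ell(a_i,c_{i-1})+\tau\log(A+c_n)-\sum_{i=0}^n\tau\log(a_i+c_i).
\end{equation}

\begin{lemma}\label{path}
We have $\tau\log(A+\Pi_nC\Pi_n^*)\ge\inf\widehat G$, with equality if $X$ is invertible.
\end{lemma}

\textbf{Proof:} Suppose first that $X$ is invertible. Put
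\[
C_0=C,\quad C_i=X_iC_{i-1}X_i^*,\qquad A_n=A,\quad A_{i-1}=X_i^{-1}A_i(X_i^*)^{-1}.
\]
Let $E_{\le i}$ and $E_{>i}$ be the expectations onto the algebras generated with $\cB$ by $C,\cA_1,\dots,\cA_i$ and by $\cA_{i+1},\dots,\cA_n,A$. These two algebras are free over $\cB$. Let $a_i,c_i$ be given by Lemma \ref{subordination} for the pair $A_i,C_i$, and let $h_i=a_i+c_i$.

Fix $i\ge1$ and put $A'=X_i^{-1}a_i(X_i^*)^{-1}$. Then
\[
E_{\le i}\bigl((A_{i-1}+C_{i-1})^{-1}\bigr)=X_i^*E_{\le i}\bigl((A_i+C_i)^{-1}\bigr)X_i=(A'+C_{i-1})^{-1}.
\]
Applying $E_{\le i-1}$ and $E$, we see that Lemma \ref{subordination} assigns the same elements $a_{i-1},c_{i-1}$ to the pair $A',C_{i-1}$ as to the pair $A_{i-1},C_{i-1}$. Therefore $D_i=a_i+X_ic_{i-1}X_i^*$ satisfies
\[
X_i^*D_i^{-1}X_i=E_{>i-1}\bigl((A'+C_{i-1})^{-1}\bigr),\qquad
D_i^{-1}=E_{>i-1}\bigl((a_i+C_i)^{-1}\bigr).
\]
It follows that $E(X_i^*D_i^{-1}X_i)=h_{i-1}^{-1}$ and $E(D_i^{-1})=h_i^{-1}$. We also have $E((a_0+C)^{-1})=h_0^{-1}$ and $E((A+c_n)^{-1})=h_n^{-1}$. These equations say exactly that all partial derivatives of $G$ vanish.

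To find the critical value, write (\ref{bethe}) for $A',C_{i-1}$ and add $2\tau\log|X_i|$ to both sides:
\[
\tau\log(a_i+C_i)=\ell(a_i,c_{i-1})+\tau\log(a_{i-1}+C_{i-1})-\tau\log h_{i-1}.
\]
Summing over $i$ and using (\ref{bethe}) for $A,C_n$, we obtain $G=\tau\log(A+C_n)$. The equality now follows from Lemma \ref{convex}(b).

For general $X$, write $y=y_0u$ in (\ref{wy}), where $y_0=\min(|X^*|,1)$ and $u\in\cA_1$ is unitary. For $0<\varepsilon<1$ put
\[
w_z=w+2\varepsilon z\,1_{[0,\varepsilon)}(w),\qquad
y_z=\bigl(y_0+2\varepsilon z\,1_{[0,\varepsilon)}(y_0)\bigr)u .
\]
The function $z\mapsto w_z^{-1}y_z$ on the unit circle $\mathbb T$ is an invertible element $X^\varepsilon$ of $L^\infty(\mathbb T)\bar\otimes\cA_1$. The operator $(X^\varepsilon-X)u^*$ is a function of $z$ and $|X^*|$ whose modulus is at most $2\varepsilon+2|X^*|1_{(1/\varepsilon,\infty)}(|X^*|)$. Hence $\|X^\varepsilon-X\|_{\log}\to0$ as $\varepsilon\to0$.

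Since $w_zw_z^*+y_zy_z^*\ge1$ for all $z$, the function $\tau\log(w_zaw_z^*+y_zcy_z^*)$ is subharmonic. Its value at $0$ is at most its mean over $\mathbb T$. By (\ref{wy}) and Jensen's formula, for all $a,c\in\cB_{++}$,
\[
\ell_X(a,c)\le\ell_{X^\varepsilon}(a,c)+\delta_\varepsilon,\qquad
\delta_\varepsilon=2\tau\bigl[1_{[0,\varepsilon)}(w)\log(2\varepsilon/w)\bigr]\to0 .
\]
Now replace each $\cA_i$ by $L^\infty(\mathbb T)\bar\otimes\cA_i$ and form the free product over $\cB$ of these algebras and those of $A$ and $C$. This does not change the joint distribution of the original operators. The invertible case gives
\[
\inf\widehat G\le\tau\log\bigl(A+\Pi_n^\varepsilon C(\Pi_n^\varepsilon)^*\bigr)+n\delta_\varepsilon .
\]
Let $\varepsilon\to0$ and use the continuity of multiplication in $\cA_{\log}$. QED.

\medskip
We can now prove the theorem. After rescaling $X$, we may assume that $x=0$. Take $A=C=1$ in (\ref{chain}), and put
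\[
L_n=\tau\log(1+\Pi_n\Pi_n^*),\qquad J_X(h)=\sup_{a+c=h}\ell_X(a,c)-\tau\log h .
\]
Since $L_n/n\to2L(0)$, we must show that this limit is $\inf J_X$.

We begin with the upper bound. Suppose that $a_i+c_i=1$ for all $i$, and let $\bar a$ and $\bar c$ be the averages over $i=0,\dots,n$. By concavity and monotonicity,
\[
\sum_{i=1}^n\ell(a_i,c_{i-1})\le n\,\ell\Bigl(\frac{n+1}n\bar a,\frac{n+1}n\bar c\Bigr)\le nJ_X(1)+1 .
\]
The two end terms of $G$ are at most $\log2$ each. So for invertible $X$, Lemma \ref{path} gives
\begin{equation}\label{upper}
L_n\le nJ_X(1)+3 .
\end{equation}
For general $X$, let $X+Z$ be a truncation. If $a+c=1$ and $\varepsilon>0$, then
\[
a+(X+Z)c(X+Z)^*\le(1+\varepsilon)\bigl(\varepsilon+a+XcX^*+ZZ^*/\varepsilon\bigr).
\]
By (\ref{sum}),
\[
J_{X+Z}(1)\le J_X(1)+2\log(1+\varepsilon)+\tau\log(1+ZZ^*/\varepsilon^2).
\]
Letting $Z\to0$ and then $\varepsilon\to0$, we see that (\ref{upper}) holds for every $X$. Apply it to $h^{-1/2}Xh^{1/2}$. This substitution turns $J_X(1)$ into $J_X(h)$ and changes $L_n$ by at most $\log(\|h\|\|h^{-1}\|)$. Hence $2L(0)\le J_X(h)$ for every $h$.

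For the lower bound we close the path into a cycle. With indices taken modulo $n+1$, let
\[
G^\circ=\sum_{i=0}^n\bigl[\ell(a_i,c_{i-1})-\tau\log(a_i+c_i)\bigr].
\]
By (\ref{sum}) and (\ref{prod}),
\[
\ell(a_0,c_n)\le\tau\log(1+a_0+Xc_nX^*)\le\tau\log(1+a_0)+\tau\log(1+c_n)+L_1 .
\]
Thus $G^\circ\le G+L_1$, and Lemma \ref{path} gives $\inf\widehat{G^\circ}\le L_n+L_1$.

Suppose that $n+1=2^k$. The function $\widehat{G^\circ}$ is invariant under cyclic shifts and convex along geodesics. If $\mathbf h$ has period $2j$, then the sequence $h_i\#h_{i+j}$ has period $j$, and the value of $\widehat{G^\circ}$ at it is no larger. After $k$ such steps we reach a constant sequence. Since $\widehat{G^\circ}(h,\dots,h)\ge(n+1)J_X(h)$, we conclude that
\[
(n+1)\inf J_X\le L_n+L_1 .
\]
Letting $k\to\infty$ gives $\inf J_X\le2L(0)$. QED.

\section{An analogue of the $S$-transform formula}\label{sec_S}

To evaluate the minimax, it is enough to find one critical point.

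\begin{theorem}\label{critical}
In the setting of Theorem \ref{main}, let $X$ be bounded. Suppose that $s>0$ and $a,c\in\cB_{++}$ satisfy
\begin{equation}\label{equations}
E(D^{-1})=(a+c)^{-1}=sE(X^*D^{-1}X),\qquad D=a+sXcX^*,
\end{equation}
and put $t=\tau(c(a+c)^{-1})$. Then
\[
F(t)=\tfrac12\bigl[\tau\log D-\tau\log(a+c)-t\log s\bigr],
\]
and $F$ has a supporting line of slope $-\frac12\log s$ at $t$. In particular, $f(t)=-\frac12\log s$ if $F$ is differentiable at $t$.
\end{theorem}

\textbf{Proof:} Write $s=e^{-2x}$. Equations (\ref{equations}) say that $(a,c)$ is a critical point of $\ell_{e^{-x}X}(a,c)-\tau\log(a+c)$. By Lemma \ref{convex}(b) and Theorem \ref{main}, the critical value is $2L(x)$. Given $x'$, apply (\ref{tangent}) with $\kappa=x-x'$. The derivative there is $2\kappa\,\tau(D^{-1}sXcX^*)=2\kappa t$. Taking the infimum over the endpoint of the geodesic, we get $L(x')\ge L(x)+t(x-x')$. By (\ref{FL}), $F(t)=tx+L(x)$, while $F(t')\le t'x+L(x)$ for all $t'$. QED.

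\medskip
\textbf{Remark:} If $\cB=\mathbb C$, we can normalize $a=1-t$ and $c=t$. Let $\psi(z)=\tau((1-zX^*X)^{-1})-1$. Both equations (\ref{equations}) become $\psi(-st/(1-t))=-t$, that is, $s=S_{X^*X}(-t)$. This recovers (\ref{kargin}).

\begin{corollary}\label{top}
If $\cB$ is finite-dimensional and $X$ is bounded, then the largest Lyapunov exponent $\lim_{t\downarrow0}F(t)/t$ equals $\frac12\log\varrho$, where $\varrho$ is the spectral radius of the map $\eta_X(b)=E(XbX^*)$ on $\cB$.
\end{corollary}

\textbf{Proof:} The function $L$ is convex, and duality in (\ref{FL}) shows that the largest exponent is $\inf\{x:L(x)=0\}$. Freeness gives $E(\Pi_n\Pi_n^*)=\eta_X^n(1)$. By Jensen's inequality, $L(x)=0$ if $e^{2x}>\varrho$.

Conversely, let $L(x)=0$, and rescale so that $x=0$. By Theorem \ref{main}, there are $Y_k=h_k^{-1/2}Xh_k^{1/2}$ with $J_{Y_k}(1)\to0$. Taking $a=c=1/2$ shows that $\tau\log(1+Y_kY_k^*)$ is bounded. The $Y_k$ lie in the finite-dimensional span of $\cB X\cB$. They are bounded, since otherwise a non-zero limit point of $Y_k/\|Y_k\|$ would force $\tau\log(1+Y_kY_k^*)$ to be unbounded.

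A limit point $Y$ satisfies $\tau\log(1-\varepsilon c+\varepsilon YcY^*)\le0$ for $c\in\cB_{++}$ and small $\varepsilon>0$. Hence $\tau(\eta_Y(c))\le\tau(c)$ for all $c\ge0$, and the positive map $\eta_Y$ has spectral radius at most $1$. It is a limit of maps $\eta_{Y_k}$, all similar to $\eta_X$. Therefore $\varrho\le1$. QED.

\section{Growth of an arbitrary subspace}\label{sec_uniform}

In this section $\cB=M_d(\mathbb C)$. A projection that is free over $\cB$ need not be in general position. It may, for example, belong to $\cB$ and be invariant under $X$. We show that the only obstruction to growth at the rate $F$ is of this kind.

\begin{definition}
$X$ is \emph{primitive} if, for some $m_0$, there are no projections $q_0,\dots,q_{m_0}\in M_d(\mathbb C)\setminus\{0,1\}$ with $[Xq_{i-1}]=q_i$ for $1\le i\le m_0$.
\end{definition}

\begin{theorem}\label{uniform}
Let $\cB=M_d(\mathbb C)$, let $X$ be primitive, and let $X,X^{-1}\in\cA_{\log}$. There is a constant $K$, depending only on the distribution of $X$ over $\cB$, such that
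\[
\bigl|\log\det(\Pi_nP)-nF(\tau(P))\bigr|\le K
\]
for every $n$ and every projection $P$ such that $P,\cA_1,\cA_2,\dots$ are free over $\cB$.
\end{theorem}

For $d=1$ primitivity is automatic, and the error is zero for bounded $X$ by \cite{K08}. Below, $K$ denotes various constants with the stated dependence.

\medskip
\textbf{Proof of Theorem \ref{uniform}:} For projections $p$ and $q$, put
\[
\rho(p,q)=\tau(1-|p+q-1|).
\]
We have $(p+q-1)^2=1-(p-q)^2$, and the contraction $p+q-1$ vanishes on $p\wedge q^\perp$ and on $p^\perp\wedge q$. Therefore
\begin{equation}\label{rho}
\rho(p,q)\ge\tfrac12\tau((p-q)^2),\qquad\rho(p,q)\ge|\tau(p)-\tau(q)| .
\end{equation}
For $S\ge0$ write $\chi_r(S)=1_{(e^r,\infty)}(S)$. The next lemma integrates over spectral projections, in the manner of Connes \cite{C76}.

\begin{lemma}\label{levels}
For $S,T\in\cA_{++}$,
\[
2\tau\log(S+T)-\tau\log S-\tau\log T+2\ge\int_{\mathbb R}\rho(\chi_r(S),\chi_r(T))\,dr .
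\]
\end{lemma}

\textbf{Proof:} With $p=\chi_r(S)$ and $q=\chi_r(T)$, we have $e^{-r}(S+T)\ge p+q$. Hence
\[
2\tau\min(e^{-r}(S+T),1)\ge2\tau\min(p+q,1)=\tau(p)+\tau(q)+\rho(p,q).
\]
Subtract $2\cdot1_{r<0}$ and integrate, using $\int(1_{\lambda>e^r}-1_{r<0})\,dr=\log\lambda$ and $\int(\min(e^{-r}\lambda,1)-1_{r<0})\,dr=\log\lambda+1$. QED.

\begin{lemma}\label{QR}
For each $h'\in\cB_{++}$ there is a unitary $v$ such that $\chi_r(vh'v^*)=[X\chi_r(h')]$ for all $r$, and
\[
\tau\log(h+vh'v^*)\le\ell(h,h')+2d^2\|X^{-1}\|_{\log}\quad\text{for all }h\in\cB_{++}.
\]
\end{lemma}

\textbf{Proof:} Write $h'=\sum_j\beta_jp_j$ with rank-one projections $p_j$ and $\beta_1\ge\dots\ge\beta_d$, and let $Q_j=p_1+\dots+p_j$. Since $X$ is injective, the increasing projections $[XQ_j]$ are equivalent to the $Q_j$. The algebra is finite, so there is a unitary $v$ with $vQ_jv^*=[XQ_j]$ for all $j$. This gives the first claim.

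The operator $R=X^{-1}v$ satisfies $(1-Q_j)RQ_j=0$. Hence
\[
Z:=h'^{-1/2}Rh'^{1/2}=\sum_{j\le k}(\beta_k/\beta_j)^{1/2}p_jRp_k,
\]
and $\|Z\|_{\log}\le d^2\|X^{-1}\|_{\log}$. Since $vh'^{1/2}=Xh'^{1/2}Z$, the second claim follows from (\ref{prod}). QED.

\medskip
The main step shows that a fixed number of factors puts any two operators in general position. It resembles the quasi-multiplicativity of irreducible matrix products \cite{F09}.

\begin{lemma}\label{mixing}
There are $m$ and $K$ such that, if $A,C\in\cA_{++}$ and $C,\cA_1,\dots,\cA_m,A$ are free over $\cB$, then for all $t\in[0,1]$,
\[
\tau\log(A+\Pi_mC\Pi_m^*)\ge\Lambda_{1-t}(A)+\Lambda_t(C)-K .
\]
\end{lemma}

\textbf{Proof:} We first claim that $\sum_{i=1}^{m_0}\rho([Xq_{i-1}],q_i)$ is bounded away from zero on projections $q_i\in\cB\setminus\{0,1\}$. Otherwise, compactness and (\ref{rho}) give such projections $q_i^k\to q_i$ with $[Xq_{i-1}^k]\to q_i$ in $L^2$. Then $\tau(q_i)=\tau(q_{i-1})$. Passing to the limit in measure in $(1-[Xq_{i-1}^k])Xq_{i-1}^k=0$ gives $[Xq_{i-1}]\le q_i$. So $[Xq_{i-1}]=q_i$, contrary to primitivity. We can therefore fix a multiple $m$ of $m_0$ such that
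\begin{equation}\label{cost}
\sum_{i=1}^m\rho([Xq_{i-1}],q_i)\ge1\quad\text{whenever no }q_i\text{ is }0\text{ or }1.
\end{equation}

Take $n=m$ in (\ref{chain}), fix $\mathbf h$, and evaluate $G$ at $a_i=c_i=h_i/2$. Removing the factors $1/2$ costs at most $(m+2)\log2$. Apply Lemma \ref{QR} to each $\ell(h_i,h_{i-1})$, and then apply Lemma \ref{levels} to all $m+2$ terms. The terms $\tau\log h_i$ cancel, and we obtain
\[
2\widehat G(\mathbf h)\ge\tau\log A+\tau\log C+\int_{\mathbb R}I(r)\,dr-K,
\]
where, with $q_i=\chi_r(h_i)$,
\[
I(r)=\rho(\chi_r(C),q_0)+\sum_{i=1}^m\rho([Xq_{i-1}],q_i)+\rho(q_m,\chi_r(A)).
\]
Let $\nu_r=\tau(\chi_r(A))+\tau(\chi_r(C))$. If some $q_i$ is $0$, then $I(r)\ge\nu_r$ by (\ref{rho}) and the triangle inequality. If some $q_i$ is $1$, then $I(r)\ge2-\nu_r$ in the same way. Otherwise $I(r)\ge1$ by (\ref{cost}). In all cases,
\[
I(r)\ge\min(\nu_r,2-\nu_r)=2\min(\nu_r,1)-\nu_r .
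\]
Since $\tau\log A+\tau\log C=\int(\nu_r-2\cdot1_{r<0})\,dr$, this yields
\[
\widehat G(\mathbf h)\ge\int_{\mathbb R}\bigl(\min(\nu_r,1)-1_{r<0}\bigr)\,dr-K .
\]
Finally, $\min(\nu_r,1)\ge\min(\tau(\chi_r(A)),1-t)+\min(\tau(\chi_r(C)),t)$, and
\[
\int_{\mathbb R}\bigl(\min(\tau(\chi_r(C)),t)-t1_{r<0}\bigr)\,dr=\Lambda_t(C).
\]
The same identity holds for $A$ and $1-t$. Lemma \ref{path} completes the proof. QED.

\medskip
Now let $t=\tau(P)$ and $Y=X_{m+n}\cdots X_{m+1}$. Apply Lemma \ref{mixing} with $C=sP+\varepsilon$ and $A=(Y_k^*Y_k)^{-1}$, where $Y_k$ is a truncation of $Y$. Subtract $\tau\log A$ from both sides, and note that $\Lambda_{1-t}(A)-\tau\log A=2\Lambda_t(Y_k)$. As $k\to\infty$ and $\varepsilon\to0$, we get
\[
\tau\log(1+sY\Pi_mP\Pi_m^*Y^*)-t\log s\ge2\Lambda_t(Y)-K .
\]
Letting $s\to\infty$ gives
\begin{equation}\label{quasi}
\log\det(\Pi_{m+n}P)\ge\Lambda_t(\Pi_n)-K\ge nF(t)-K .
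\end{equation}
This is the required lower bound for $m$ or more factors, because $|F|\le\tau\bigl|\log|X|\bigr|$. For fewer factors, both terms in the theorem are bounded by $m\,\tau\bigl|\log|X|\bigr|$.

Each projection $[\Pi_jP]$ has trace $t$ and is free over $\cB$ from the later factors. So (\ref{cocycle}) and (\ref{quasi}) give, for all $j$,
\[
\Lambda_t(\Pi_{j(m+n)})\ge\log\det(\Pi_{j(m+n)}P)\ge j\,(\Lambda_t(\Pi_n)-K).
\]
Dividing by $j$ and letting $j\to\infty$, we find that
\[
\log\det(\Pi_nP)\le\Lambda_t(\Pi_n)\le(m+n)F(t)+K .
\]
This is the upper bound. QED.

\section{A relation with random matrices}\label{sec_matrices}

Let $X$ be a $d\times d$ matrix whose entries are bounded operators in a tracial von Neumann algebra. Copies of $X$ with freely independent families of entries are free over $M_d(\mathbb C)$. Let $F$ be their integrated Lyapunov exponent.

Let $X^{(N)}$ be a random invertible matrix made of $d\times d$ blocks of size $N$. Let $X_i^{(N)}$ be independent copies of it, and let $\tr$ be the normalized trace. We make two assumptions.

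\medskip
(H1) Let $P_N$ be deterministic projections of size $dN$ whose blocks converge in $*$-moments along a subsequence. Then, along that subsequence and for each $n$, the blocks of $P_N,X_1^{(N)},\dots,X_n^{(N)}$ converge in $*$-moments, in probability, to $n+1$ free families. The limit of each $X_i^{(N)}$ is a copy of $X$.

\smallskip
(H2) $\sup_N\mathbb E\tr\bigl(\bigl|\log|X^{(N)}|\bigr|-R\bigr)^+\to0$ as $R\to\infty$.

\medskip
Independent Wigner matrices whose unnormalized entries have uniformly bounded moments of each order are asymptotically free from bounded deterministic matrices \cite[Theorem 5.4.5]{AGZ10}. Hence (H1) holds whenever the blocks are fixed polynomials in such matrices. The entries may be real or complex, and they need not have a density.

\begin{theorem}\label{matrices}
Suppose that (H1) and (H2) hold and that $X$ is primitive. Let $\lambda_1^{(N)}\ge\dots\ge\lambda_{dN}^{(N)}$ be the Lyapunov exponents of the sequence $X_i^{(N)}$. Then, as $N\to\infty$,
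\[
\max_{1\le k\le dN}\Bigl|\frac1{dN}\sum_{j=1}^k\lambda_j^{(N)}-F\Bigl(\frac k{dN}\Bigr)\Bigr|\to0,
\]
where $F$ is given by (\ref{minimax}). Consequently, $\lambda_k^{(N)}\to f(t)$ if $k/(dN)\to t\in(0,1)$ and $F$ is differentiable at $t$.
\end{theorem}

\textbf{Proof:} The assumptions imply that $\tau\bigl|\log|X|\bigr|<\infty$, so Theorem \ref{uniform} applies. The function $F$ is finite and concave, and it is an infimum of continuous functions. Hence it is continuous on $[0,1]$.

Fix $n$, and let $P_N$ be as in (H1), with limit $P$. The singular value distribution of $\Pi_n^{(N)}P_N$ converges in probability to that of $\Pi_nP$. By interlacing, and by the subadditivity of $\tr\log^+|\cdot|$ applied to the matrices $e^{-R}(X_i^{(N)})^{\pm1}$,
\begin{align*}
\int_0^{\tr P_N}\bigl(|\log\mu_r(\Pi_n^{(N)}P_N)|-nR\bigr)^+dr
&\le\tr\bigl(\bigl|\log|\Pi_n^{(N)}|\bigr|-nR\bigr)^+\\
&\le\sum_{i=1}^n\tr\bigl(\bigl|\log|X_i^{(N)}|\bigr|-R\bigr)^+ .
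\end{align*}
So (H2) gives uniform integrability, and $\mathbb E\log\det(\Pi_n^{(N)}P_N)\to\log\det(\Pi_nP)$. Here $\det$ is normalized as in Section \ref{sec_det}.

Every sequence of projections has a subsequence whose blocks converge in $*$-moments. Therefore Theorem \ref{uniform} implies that, for $N\ge N_0(n)$ and for \emph{all} projections $P$ of size $dN$,
\[
\bigl|\mathbb E\log\det(\Pi_n^{(N)}P)-nF(\tr P)\bigr|\le K+1 .
\]
The projection $[\Pi_{jn}^{(N)}P]$ is independent of the later factors. Conditioning on it and using (\ref{cocycle}), we obtain for all $j$
\begin{equation}\label{iterate}
\Bigl|\frac1{jn}\mathbb E\log\det(\Pi_{jn}^{(N)}P)-F(\tr P)\Bigr|\le\frac{K+1}n .
\end{equation}

Let $P$ be an independent, uniformly distributed projection of rank $k$, and let $t=k/(dN)$. If $Q$ projects onto $k$ leading right singular vectors of an invertible matrix $Y$, then $PY^*YP\ge PQY^*YQP$. Thus
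\[
\Lambda_t(Y)+\Lambda_t(QP)\le\log\det(YP)\le\Lambda_t(Y).
\]
The mean of $\Lambda_t(QP)$ is finite and does not depend on $Q$. By \cite{FK60}, applied to exterior powers, $(jn)^{-1}\mathbb E\Lambda_t(\Pi_{jn}^{(N)})$ tends to $(dN)^{-1}\sum_{i\le k}\lambda_i^{(N)}$ as $j\to\infty$. By (\ref{iterate}), the maximum in the theorem is at most $(K+1)/n$ for $N\ge N_0(n)$. Since $n$ is arbitrary, it tends to zero. The last claim holds because slopes of convergent concave functions converge at points of differentiability. QED.

\medskip
\textbf{Remark:} Primitivity cannot simply be dropped, as an example of Kifer \cite{Ki82} shows. Let $X^{(N)}$ exchange two blocks with probability $1/N$, and let it equal $\diag(2,1/2)\otimes1$ otherwise. Then (H1) and (H2) hold and all $\lambda_j^{(N)}$ vanish, but the exponents of the limit are $\pm\log2$.

\section{Example}\label{sec_example}

Let $X^{(N)}$ be the transfer matrix (\ref{transfer}) with $V=\sigma W_N-\omega$. Here $\sigma>0$, the real number $\omega$ is the energy, and $W_N$ is a Wigner matrix as above, normalized to converge to a standard semicircular variable. This is the block Anderson model.

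\begin{proposition}\label{anderson}
Theorem \ref{matrices} applies to this model for all $\sigma$ and $\omega$. If $\omega=0$, then
\[
f(t)=\frac12\operatorname{arsinh}\frac{\sigma^2(1-2t)}2,\qquad0<t<1 .
\]
Hence, for $\omega=0$, the empirical distribution of the Lyapunov exponents converges to the law with density $2\sigma^{-2}\cosh2x$ on the interval $|\sinh2x|\le\sigma^2/2$.
\end{proposition}

\textbf{Proof:} We have already noted that (H1) holds. An eigenvalue $v$ of $V$ contributes two singular values of $X^{(N)}$, which lie between $(1+|v|)^{-1}$ and $1+|v|$. This gives (H2).

From now on $V$ is the limiting operator. The matrix $X$ takes a scalar column $(\alpha,\beta)$ to $(\alpha V-\beta,\alpha)$. Since $V$ is not a scalar, a non-zero scalar row can annihilate this column only if $\alpha=0$. In that case the image is the line spanned by $(1,0)$, from which the chain cannot continue. So $X$ is primitive with $m_0=2$.

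Let $\omega=0$ and fix $t$. Put $p_1=t+q/2$ and $p_2=t-q/2$. By the intermediate value theorem, there is $q\in(0,2\min(t,1-t))$ with
\[
q=\sigma^2\sqrt{p_1(1-p_1)p_2(1-p_2)} .
\]
We check (\ref{equations}) for
\[
s=\sqrt{\frac{p_2(1-p_2)}{p_1(1-p_1)}},\qquad a=\diag(s(1-p_1),1-p_2),\qquad c=\diag(sp_1,p_2).
\]
Let $b=1-p_2+s^2p_1=(1-q)(1-p_2)/(1-p_1)$. Then
\begin{align*}
D&=\begin{pmatrix}s(1-q)+s^2p_1V^2&s^2p_1V\\s^2p_1V&b\end{pmatrix},\\
(X^*D^{-1}X)^{-1}&=\begin{pmatrix}b&(1-p_2)V\\(1-p_2)V&s(1-q)+(1-p_2)V^2\end{pmatrix}.
\end{align*}
The entries commute, and both $2\times2$ determinants equal $sb(1-q)(1+\gamma V^2)$, where
\[
\gamma=\frac{sp_1(1-p_1)}{(1-q)^2}=\frac q{\sigma^2(1-q)^2}.
\]
For the semicircle law, $g=\tau((1+\gamma V^2)^{-1})$ is the positive root of $g=1-\gamma\sigma^2g^2$. Hence $g=1-q$ and $\tau(V^2(1+\gamma V^2)^{-1})=q/\gamma$. Odd functions of $V$ have zero trace. Cramer's rule now gives
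\[
E(D^{-1})=\diag(s^{-1},1),\qquad E(X^*D^{-1}X)=\diag(s^{-2},s^{-1}).
\]
Since $a+c=\diag(s,1)$, equations (\ref{equations}) hold, and $\tau(c(a+c)^{-1})=t$. Finally,
\[
\frac1s-s=\frac{p_1(1-p_1)-p_2(1-p_2)}{q/\sigma^2}=\sigma^2(1-2t).
\]
By Theorem \ref{critical}, $F$ has a supporting line at $t$ whose slope $x$ satisfies $2\sinh2x=\sigma^2(1-2t)$. This slope is continuous in $t$, so the concave function $F$ is differentiable and $f(t)=x$. QED.

\section{Conclusion}\label{sec_conclusion}

We end by comparing our formulas with two results that were obtained by other methods. For isotropic matrices, Newman \cite{N86} characterized the limiting fraction $H$ of exponents below $\log r$ by the equation
\[
\tau\Bigl[\frac{X^*X}{Hr^2+(1-H)X^*X}\Bigr]=1 .
\]
This is the second equation in (\ref{equations}), with $s=r^{-2}$, $a=H$ and $c=1-H$. For block matrices, the numbers $H$ and $1-H$ are replaced by two positive matrices, and the first equation in (\ref{equations}) is needed as well.

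For the block Anderson model with $\sigma=1$, Drogin \cite{D26} proved that the largest exponent tends to half the logarithm of the top eigenvalue of
\[
\begin{pmatrix}1+\omega^2&1&2\omega\\1&0&0\\-\omega&0&-1\end{pmatrix}.
\]
This is the matrix of $\eta_X$ on symmetric $2\times2$ matrices, in the coordinates $(b_{11},b_{22},b_{12})$. On antisymmetric matrices $\eta_X$ is the identity. By Corollary \ref{top}, Drogin's limit is therefore the right endpoint of the distribution determined by Theorem \ref{matrices}. At $\omega=0$ it equals $\frac12\log\frac{1+\sqrt5}2=\frac12\operatorname{arsinh}\frac12$, as in Proposition \ref{anderson}.

\end{document}
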